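\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fS}{\mathfrak{S}}
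\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title{Non-semisimple full CFTs from pivotal module categories: Construction and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\C$ be a modular tensor category, not necessarily semisimple. We construct a full CFT with chiral data $\C$, in the sense of Hofer and Runkel, which has a phase for every pivotal module category over $\C$ and contains all their boundary conditions and topological defects. We assume neither the existence of a three-dimensional defect TFT nor any separability. Conversely, we prove that every full CFT whose bulk algebras are simple is a pullback of this one.

An example shows that, in contrast to the rational case, simplicity of the bulk algebra cannot be weakened to uniqueness of the vacuum.
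\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A chiral CFT provides a space of conformal blocks for every surface. To obtain a full CFT one has to choose spaces of fields and, for every world sheet, a vector in the blocks of its double, compatibly with diffeomorphisms and with sewing. For finite logarithmic theories the chiral data is a modular tensor category $\C$ which need not be semisimple. Hofer and Runkel \cite{HR2} formulated this problem in a way that includes boundaries and topological defects. They solved it under the hypothesis that a suitable $3$d defect TFT is given.

In this article we solve the problem without that hypothesis, and we determine all solutions whose algebras of bulk fields are simple.

\subsection{Background and previous results}

For semisimple $\C$, a special symmetric Frobenius algebra $A\in\C$ defines a full CFT, whose correlators are obtained by drawing a fine network of $A$-lines on the world sheet \cite{FRS,FjFRS1}. Boundary conditions are $A$-modules and defects are bimodules \cite{FFRS,FSY}. Under non-degeneracy conditions, which include uniqueness of the vacuum, every rational CFT arises in this way \cite{FjFRS2,KR}.

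For general $\C$, systems of bulk correlators correspond to commutative symmetric Frobenius algebras subject to one equation in genus one \cite{FS1}. The role of the full centre in logarithmic theories is explained in \cite{RGW}. Fuchs and Schweigert \cite{FS2} proposed that the datum which selects a full CFT is an indecomposable \emph{pivotal module category}, with internal Homs as boundary fields and internal natural transformations as bulk and defect fields. They verified the sewing constraints in genus zero. In terms of algebras, their proposal replaces special symmetric Frobenius algebras by the larger class of \emph{exact} ones.

The two closest results in arbitrary genus are the following. Woike \cite{W} constructs open-closed correlators from any \emph{special} symmetric Frobenius algebra, with one boundary condition and without defects. He also classifies the systems that satisfy a compatibility between bulk and boundary similar to that of \cite{FjFRS2}. The main theorem of \cite{HR2} produces a full CFT with defects from any $3$d defect TFT which extends the TFT of \cite{DGGPR1} and satisfies four further assumptions. These are verified there in the Cardy case $A=\one$.

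On the algebraic side, Shimizu and Yadav \cite{SY} relate exact module categories to Lagrangian algebras and determine when the latter are symmetric Frobenius; see also \cite{OU}. A different weakening of separability, using projective objects of $\C$ rather than of its centre, is studied in \cite{GL}.

\subsection{Statement of the main results}

Let $\DD^{\ex}$ be the defect data whose phases are the exact symmetric Frobenius algebras in $\C$, whose lines and boundary conditions are all bimodules and modules, and whose points are all bimodule morphisms. Write $\Bl$ for the full modular functor of $\C$.

\begin{thm}[Theorem \ref{thm:main}]
For every modular tensor category $\C$ there is a full CFT with defect data $\DD^{\ex}$, that is, a braided monoidal oplax natural transformation
\[
\Cor^{\ex}\colon\Delta_\kk\Longrightarrow\Bl
\]
of $2$-functors on the world sheets labelled by $\DD^{\ex}$. Its boundary fields are internal Homs, and its bulk and defect fields are internal natural transformations. Its restriction to the phase $\one$ is the Cardy theory of \cite{HR2}.
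\end{thm}

Every pivotal module category is the category of modules over a phase of $\DD^{\ex}$. Thus the theorem establishes the proposal of \cite{FS2} in all genera.

We use networks of $A$-lines as in \cite{FRS} and evaluate them in the Cardy theory. If $A$ is not special, the result depends on the network. We therefore puncture every face, which inserts an object $R(A)$ of the Drinfeld centre; this is the preliminary bulk object of \cite{W}. A loop of $A$ around the puncture defines an endomorphism $P$ of $R(A)$, which for special $A$ is the projector onto the bulk fields. In general it is not a projector, but we show that its image is the full centre of $A$ precisely when $A$ is exact. This suffices to close the punctures in a way that cancels the loops.

\begin{thm}[Theorem \ref{thm:class} and Corollary \ref{cor:closed}]
Every full CFT with chiral data $\C$ and arbitrary defect data, all of whose phases have a simple bulk algebra, is isomorphic to a pullback of $\Cor^{\ex}$. Up to normalisation of the counit, closed CFTs with simple bulk algebra correspond bijectively to the indecomposable exact module categories which admit a pivotal structure.
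\end{thm}

We do not assume that any boundary condition exists or that any quantum dimension is non-zero. Both theorems are complemented by one example.

\begin{prop}[Propositions \ref{prop:new} and \ref{prop:counter}]
There is a modular tensor category which admits
\begin{enumerate}
\item a phase of $\Cor^{\ex}$ whose bulk algebra is simple and is not the full centre of any special symmetric Frobenius algebra;
\item a closed CFT with a unique vacuum which does not come from any pivotal module category.
\end{enumerate}
\end{prop}

We do not construct a $3$d defect TFT, and we do not classify theories such as the one in the second item.

Section \ref{sec:alg} contains the characterisation of exactness, and Section \ref{sec:cft} states what we use about $\Bl$ and the Cardy theory. The construction is carried out in Section \ref{sec:constr} and the classification in Section \ref{sec:class}. Section \ref{sec:example} treats the example.

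\subsection*{Conventions}

The field $\kk$ is algebraically closed of characteristic zero, and $\C$ is a strictly pivotal modular tensor category. We write $\Z\simeq\C\boxtimes\overline{\C}$ for its Drinfeld centre, which is again modular, and $\gamma_{Y,X}\colon Y\otimes X\to X\otimes Y$ for the half-braiding of $Y\in\Z$. The forgetful functor $\Z\to\C$ is omitted from the notation, and $R$ is its two-sided adjoint. Manifolds are compact and oriented.

\section{Algebraic preliminaries}\label{sec:alg}

In this section we recall exact algebras and their full centres, and then prove the lemma on which the construction rests.

\subsection{Exact algebras and the full centre}

An algebra $A\in\C$ is \emph{exact} if $Q\otimes M$ is a projective right $A$-module for every projective $Q\in\C$ and every $M\in\C_A$. In this case $\otimes_A$ is exact in both variables \cite[Prop.\,7.6.9]{EGNO}. A non-zero algebra is \emph{simple} if it has no non-trivial two-sided ideal. By \cite{CST}, an algebra in a finite tensor category is exact if and only if it is a finite product of simple algebras.

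The dual of a bimodule is made into a bimodule by requiring both evaluation maps to be balanced. A symmetric Frobenius structure on $A$ is then the same as a bimodule isomorphism $A\cong A^*$. A pivotal module category is an exact module category with a trivialisation of its relative Serre functor as a module functor \cite{Sh2}. The relative Serre functor of $\C_A$ is $-\otimes_AA^*$. Hence the pivotal module categories are the categories $\C_A$ with $A$ exact symmetric Frobenius, and the indecomposable ones are those with $A$ simple.

Let $X$ be an $A$-bimodule with actions $\rho^l,\rho^r$, and let $Y\in\Z$. A morphism $f\colon Y\to X$ in $\C$ is \emph{central} if
\[
\rho^r\circ(f\otimes\id_A)=\rho^l\circ(\id_A\otimes f)\circ\gamma_{Y,A}.
\]
Central morphisms correspond to bimodule morphisms $Y\otimes A\to X$, where the left action on $Y\otimes A$ uses the half-braiding. They are represented by a subobject $Z(X)\subset R(X)$:
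\begin{equation}\label{eq:ZX}
\Hom_\Z(Y,Z(X))\cong\Hom_{A|A}(Y\otimes A,X).
\end{equation}
This is the object of internal natural transformations from the identity of $\C_A$ to $-\otimes_AX$. The object $Z(A)$ is a commutative algebra, the \emph{full centre} of $A$ \cite{Da}, and $Z(X)$ is a left $Z(A)$-module. The next proposition collects known facts.

\begin{proposition}\label{prop:known}
Let $A$ be an exact algebra.
\begin{enumerate}
\item If $Y\in\Z$ is projective, then $Y\otimes A$ is a projective bimodule.
\item If $A$ is simple, then $Z(-)$ is an equivalence from $A$-bimodules to $Z(A)$-modules in $\Z$. The algebra $Z(A)$ is simple and $\Hom_\Z(\one,Z(A))\cong\kk$.
\item Two simple algebras are Morita equivalent if and only if their full centres are isomorphic algebras.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $A$ is simple, so that $\mathcal D={}_A\C_A$ is a finite tensor category. By \cite{Sch}, the functor $Y\mapsto Y\otimes A$ is a braided equivalence $\Z\simeq\Z(\mathcal D)$ followed by the forgetful functor to $\mathcal D$. The right adjoint of the latter is exact and faithful, which gives (1). By \cite[Prop.\,6.1]{BN} it identifies $\mathcal D$ with the modules over the image of the unit. Since the unit of $\mathcal D$ is simple, this gives (2).

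Morita invariance of $Z(A)$ is proved in \cite{Da}. For the converse put $\M=\C_A$. By \cite[Sec.\,3]{Sh1}, the action functor $\C\to\mathrm{Rex}(\M)$ has an exact faithful right adjoint, which sends the identity to the algebra underlying $Z(A)$. By monadicity, $\C_{Z(A)}\simeq\mathrm{Rex}(\M)\simeq\M^{\mathrm{op}}\boxtimes\M$, with $\C$ acting on the second factor. For any simple object $S$ of this category, the subquotients of the objects $X\otimes S$, $X\in\C$, form a module category equivalent to $\M$. Hence $Z(A)$ determines $\M$.
\end{proof}

\subsection{The Higman map}

Let $(A,\mu,\eta,\Delta,\varepsilon)$ be a symmetric Frobenius algebra. We abbreviate string diagrams by formulas with elements. Whenever a letter passes an expression that depends on $Y\in\Z$, the half-braiding of $Y$ is understood. Writing $\Delta\circ\eta=\sum e_i\otimes e^i$, we have
\begin{equation}\label{eq:frob}
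\sum ae_i\otimes e^i=\sum e_i\otimes e^ia,\qquad\sum\varepsilon(ae_i)\,e^i=a.
\end{equation}
For a bimodule $X$ and $h\in\Hom_\C(Y,X)$ put
\[
H_X(h)=\sum e_i\cdot h\cdot e^i\in\Hom_\C(Y,X).
\]
This is natural in $Y\in\Z$ and so defines an endomorphism $H_X$ of $R(X)$. By \eqref{eq:frob} its image lies in $Z(X)$. For vector spaces, the following lemma is Higman's criterion for separability \cite{Hi}.

\begin{lemma}\label{lem:higman}
The following are equivalent:
\begin{enumerate}
\item $A$ is exact;
\item $\im H_X=Z(X)$ for every bimodule $X$;
\item the unit $\one\to R(A)$ factors through the subobject $\im H_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). It suffices to show that every central $f\colon Y\to X$ with $Y$ projective has the form $H_X(h)$. The action $X\otimes A\to X$ is an epimorphism of bimodules for the outer actions on $X\otimes A$. By Proposition \ref{prop:known}(1), $f$ lifts to a central morphism $g=\sum u\otimes v\colon Y\to X\otimes A$. Put $h=\sum u\,\varepsilon(v)$. By \eqref{eq:frob} and centrality,
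\[
g=\sum u\,\varepsilon(ve_i)\otimes e^i=\sum e_iu\,\varepsilon(v)\otimes e^i=\sum e_ih\otimes e^i .
\]
Applying the action gives $f=H_X(h)$.

(2)$\Rightarrow$(3) holds because the unit is central.

(3)$\Rightarrow$(1). Let $p\colon Y\to\one$ be an epimorphism in $\Z$ with $Y$ projective. Then $\eta\circ p=H_A(h)$ for some $h$. The morphism $\sum e_ih\otimes e^i$ is central, so the bimodule morphism $p\otimes\id_A\colon Y\otimes A\to A$ factors through $A\otimes A$. Applying $M\otimes_A-$ for $M\in\C_A$ shows that $p\otimes\id_M$ factors through the free module $M\otimes A$. Now let $Q\in\C$ be projective. Then $\id_Q\otimes p$ splits in $\C$, so $Q\otimes Y\otimes M\to Q\otimes M$ is a split epimorphism of modules. It factors through the projective module $Q\otimes M\otimes A$. Hence $Q\otimes M$ is projective.
\end{proof}

\section{Conformal blocks, full CFTs and the Cardy case}\label{sec:cft}

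This section fixes our notation and states the results of \cite{HR1,HR2} in the form in which we need them.

\subsection{The modular functor}\label{sec:mf}

The symmetric monoidal $2$-functor $\Bl$ assigns $\C$ to an interval and $\Z$ to a circle. To an open-closed bordism $\Sigma$ it assigns vector spaces $\Bl(\Sigma)(X,Y)$, contravariant in the incoming label $X$, covariant in the outgoing label $Y$, and left exact in each variable. The blocks of a sewn surface are a left exact coend of the blocks of its pieces. We write $w\circ v$ for the result of sewing two vectors, and we omit identities when only some boundary components are sewn. The blocks of a cylinder are morphism spaces, so this notation includes the action of morphisms.

Blocks of discs with gluing intervals are morphism spaces of $\C$. On surfaces without free boundary, $\Bl$ is Lyubashenko's modular functor for $\Z$ \cite{Ly,DGGPR2,HR1}. We use the following parts of its description.
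\begin{itemize}
\item[(B1)] Blocks of spheres with holes are the spaces $\Hom_\Z(\bigotimes X_i,\bigotimes Y_j)$. Sewing along one circle is composition, and mapping classes act by braidings and twists.
\item[(B2)] Let $\LL=\int^{W\in\Z}W^*\otimes W$, with structure maps $j_W$. Cutting a torus with one incoming hole along a non-separating curve identifies its blocks with $\Hom_\Z(X,\LL)$, and the sewing map is composition with $j_W$. Some mapping class acts by a non-zero multiple of the modular transformation $\mathcal S\colon\LL\to\LL$. Dually, for an outgoing hole the blocks are $\Hom_\Z(\int_WW\otimes W^*,Y)$, and sewing is composition with the projection $p_W$ of the end.
\end{itemize}
Let $\omega$ be the Hopf pairing of $\LL$, let $\lambda$ be its cointegral, and let $\kappa$ be the product followed by $\lambda$. Then $\kappa\circ(\mathcal S\otimes\id)=\omega$. Moreover, $\lambda\circ j_W$ is a finite sum of tensor products of morphisms $W^*\to\one$ and $W\to\one$. This is the \emph{cutting property}; see \cite[Lem.\,6.3]{GR} and \cite[Sec.\,2]{HR2}.

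Left exact functors are representable. Representing $\Bl(\Sigma)(-,Y)$ turns a vector $v\in\Bl(\Sigma)(X,Y)$ into a morphism $X\to W$, and we call $v$ \emph{monic} if this is a monomorphism. \emph{Epic} vectors are defined dually.

\begin{lemma}\label{lem:lex}
\begin{enumerate}
\item If $v$ is monic, then $v\circ-$ is injective. If $v$ is epic, then $-\circ v$ is injective.
\item Choose subobjects of the outgoing labels and quotients of the incoming labels of $\Sigma$. A vector which comes from the smaller label at each boundary component separately does so at all of them simultaneously.
\end{enumerate}
\end{lemma}

\begin{proof}
The Yoneda lemma identifies $v\circ-$ with the map $\Bl(\Sigma')(X',X)\to\Bl(\Sigma')(X',W)$, which is injective by left exactness. The epic case is dual. For (2), let $G$ be left exact in two variables and let $v\in G(Y_1',Y_2)\cap G(Y_1,Y_2')$. The image of $v$ in $G(Y_1',Y_2/Y_2')\subset G(Y_1,Y_2/Y_2')$ vanishes, so $v\in G(Y_1',Y_2')$. Now iterate.
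\end{proof}

\subsection{Full CFTs}

Defect data $\DD$ consists of labels for phases, lines, boundary conditions and points, together with adjacency rules. A \emph{world sheet} is an open-closed bordism with a stratification labelled by $\DD$ \cite[Sec.\,3.2]{HR2}. A full CFT is a braided monoidal oplax natural transformation from the constant $2$-functor $\Delta_\kk$ to $\Bl$. By the Yoneda lemma it amounts to the following, see \cite[Sec.\,4.2]{HR2}.

\begin{definition}
A \emph{full CFT} consists of a field object $\FF_\fC$ for every labelled $1$-manifold $\fC$ and a correlator $\Cor_\fS\in\Bl(\fS)(\FF_\fC,\FF_{\fC'})$ for every world sheet $\fS\colon\fC\to\fC'$, such that:
\begin{itemize}
\item[(C1)] isomorphisms of world sheets preserve correlators;
\item[(C2)] $\Cor_{\fS_2\circ\fS_1}=\Cor_{\fS_2}\circ\Cor_{\fS_1}$;
\item[(C3)] $\Cor_{\fC\times I}=\id_{\FF_\fC}$;
\item[(C4)] disjoint unions are sent to Deligne products of fields and tensor products of correlators, and permutation cylinders are sent to permutations.
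\end{itemize}
An \emph{isomorphism} of full CFTs is a family of isomorphisms between the fields of connected $1$-manifolds which intertwines all correlators.
\end{definition}

A full CFT can be pulled back along any map of defect data that respects adjacency. The axioms do not relate the two orientations of a point label, nor the uses of a label on the free boundary and in the interior, so we count these as different labels.

By (B1), the field object $B_a$ of an unmarked circle in a phase $a$ is a commutative Frobenius algebra in $\Z$ with trivial twist, the \emph{bulk algebra}; cf.\ \cite{FS1}. By sewing, it determines all correlators of the phase $a$ without defects and free boundaries. A \emph{closed CFT} is a full CFT with one phase and no other labels. By (C2) and (C3), the bent cylinder $\fC\sqcup-\fC\to\varnothing$ always gives a non-degenerate pairing of $\FF_\fC$ and $\FF_{-\fC}$.

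\subsection{The Cardy theory}

A \emph{net} is a world sheet with one phase whose lines and free boundaries are labelled by objects of $\C$ and whose points are labelled by morphisms. Let $\fc$ be a connected $1$-manifold labelled accordingly. Let $k_1,\dots,k_n$ be the labels of its marked points, including end points, dualised according to their orientation, and put $k=k_1\otimes\dots\otimes k_n$. On a circle we choose a base point to fix the order. The components of the complement of the marked points are the \emph{sectors} of $\fc$.

For $n\geq1$, remove from $\fc\times I$ a half-disc at the outgoing end of each sector, and label the new free boundary by $\one$. The result is a net $w_\fc$ from $\fc$ to $n$ intervals. We write $w_\fc^\dagger$ for the net obtained by doing the same at the incoming end.

\begin{proposition}[{\cite[Sec.\,6]{HR2}}]\label{prop:cardy}
There is a full CFT $N\mapsto\langle N\rangle$ on nets, with fields $\EE_\fc=k$ for an interval and $\EE_\fc=R(k)$ for a circle. It has the following properties.
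\begin{itemize}
\item[(N1)] $\langle N\rangle$ depends on the part of $N$ in a disc, or in a half-disc along the free boundary, only through its evaluation in $\C$, and it does so linearly.
\item[(N2)] On a disc with gluing intervals, $\langle N\rangle$ is the evaluation of $N$. On a disc with $r\geq0$ incoming holes and outgoing outer circle, $\langle N\rangle$ sends morphisms $f_i\in\Hom_\Z(Y_i,R(k^{(i)}))=\Hom_\C(Y_i,k^{(i)})$ to the following morphism $Y_1\otimes\dots\otimes Y_r\to k$: place $f_i$ in the $i$-th hole, lead the strands $Y_i$ out through the base point, and evaluate, using the half-braidings at crossings. A net on a cylinder acts on $\Hom_\Z(R(k),Y)=\Hom_\C(k,Y)$ by the same rule, with the coupon in the outgoing hole.
\item[(N3)] Sewing with $\langle w_\fc\rangle$ is an isomorphism $\Hom(Y,\EE_\fc)\to\Bl(w_\fc)(Y,k_1\boxtimes\dots\boxtimes k_n)$, and dually for $w_\fc^\dagger$.
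\end{itemize}
\end{proposition}

\begin{proof}
The theory and its fields are constructed in \cite[Secs.\,6.1, 6.2]{HR2}. We explain how the three properties are read off from that construction. The spaces $\Hom(Y,\EE_\fc)$ and $\Hom(\EE_\fc,Y)$ are by definition state spaces of marked spheres, namely $\Hom_\C(Y,k)$ and $\Hom_\C(k,Y)$. The correlator is the value of the TFT of \cite{DGGPR1} on the connecting bordism, which contains $N$ as a ribbon graph. So (N1) is the skein relation of that TFT.

For a disc with gluing intervals, and for $w_\fc$ and $w_\fc^\dagger$, filling the incoming spheres with balls containing coupons turns the connecting bordism into a ball. Its value is the evaluation of the graph inside. This gives (N3) and the first part of (N2).

For the rest, left exactness allows us to take $Y_i=X_i\boxtimes\overline X_i$. After the inner spheres are filled, the strands $X_i$ run above the world sheet and the strands $\overline X_i$ below it, which produces the half-braidings. Once the net is evaluated in a ball, what remains is the connecting bordism of an identity cylinder. This acts as composition by \cite[Sec.\,6.2.2]{HR2}. The same argument applies with the two ends of a cylinder exchanged.
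\end{proof}

\section{Construction of full 2d CFT}\label{sec:constr}

We first turn world sheets into nets. We then define the fields and the correlators, and finally check the axioms.

\subsection{Defect data and dressings}\label{sec:dress}

The phases of $\DD^{\ex}$ are the exact symmetric Frobenius algebras in $\C$, with $\one$ as the transparent phase. Lines are labelled by bimodules, and hence free boundaries by modules. Suppose that lines $X_1,\dots,X_n$ meet at a point, dualised so that all are incoming. The point is labelled by a morphism $X_1\otimes\dots\otimes X_n\to\one$ which is \emph{balanced}: an algebra strand arriving through any of the $n$ corners may act on either adjacent line, with the same result. Since $A\cong A^*$, these labels are the same as bimodule morphisms from the relative tensor product of the $X_i$ to $A$. An isolated point in the phase $A$ is labelled by a balanced morphism $A\to\one$.

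For each connected $\fC$ we define a $\C$-labelled manifold $\fc$ by forgetting the actions. If $\fC$ is an unmarked circle in the phase $A$, we also add one marked point, chosen once and for all, so that $\EE_\fc=R(A)$. Disjoint unions are treated componentwise.

\begin{definition}
A \emph{dressing} of $\fS\colon\fC\to\fC'$ is a finite graph $\Gamma\subset\fS$ without isolated vertices which contains all defects and the free boundary, and which meets the gluing boundary exactly in the marked points of $\fc\sqcup\fc'$, with one edge ending at each. The edges inside $2$-strata are called \emph{auxiliary}.
\end{definition}

A dressing becomes a net as follows. An auxiliary edge in the phase $A$ is labelled by $A$, and it needs no orientation because $A$ is symmetric Frobenius. A \emph{plain} vertex, meaning one inside a $2$-stratum, is labelled by the product followed by $\varepsilon$. At an isolated point defect we use its label in place of $\varepsilon$. At any other vertex, the auxiliary edges in each corner act on an adjacent line, and we then apply the label of the point defect, or the evaluation map if there is no point defect.

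We write $\langle\Gamma\rangle$ for the Cardy correlator of this net. By (N1) it is invariant under the following moves.
\begin{itemize}
\item[(M1)] Subdivide an edge, or contract an auxiliary edge with two distinct ends of which at least one is plain. This follows from associativity, unitality and the module axioms.
\item[(M2)] Slide an end of an auxiliary edge along the side of the graph to which it is attached. It passes edges by the definition of dual bimodules, and it passes vertices because all vertex labels are balanced.
\end{itemize}
Exactness has not been used so far.

\subsection{Field content}

The \emph{rung dressing} of $\fC\times I$ consists of the lines $\{x\}\times I$ over the marked points of $\fc$ and one auxiliary edge $s\times\{\frac12\}$, called a rung, for each sector $s$. Its correlator is an endomorphism $P_\fC$ of $\EE_\fc$.

\begin{definition}[$\Cor^{\ex}$ on objects]
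We set $\FF_\fC=\im P_\fC$. We write $P_\fC=\iota_\fC\circ\pi_\fC$, where $\pi_\fC\colon\EE_\fc\to\FF_\fC$ is an epimorphism and $\iota_\fC\colon\FF_\fC\to\EE_\fc$ is the inclusion. For an unmarked circle in the phase $A$ we write $P_A,\pi_A,\iota_A$.
\end{definition}

\begin{proposition}\label{prop:fields}
Let the marked points of a connected $\fC$ carry $X_1,\dots,X_n$, and let $X$ be their relative tensor product over the $n-1$ intermediate phases. For an unmarked circle in the phase $A$ put $X=A$. Then $\FF_\fC\cong X$ for an interval, and $\FF_\fC\cong Z(X)$ for a circle. Moreover $P_A=H_A$.
\end{proposition}

\begin{proof}
A rung between a right module $M$ and a left module $N$ evaluates to
\[
M\otimes N\longrightarrow M\otimes_AN\xrightarrow{\ \id\otimes_A\Delta\otimes_A\id\ }M\otimes N .
\]
The first map is an epimorphism. The second is a monomorphism, because $\Delta$ is one and $\otimes_A$ is exact. Both commute with outer actions. Hence the $n-1$ intermediate rungs together factor as an epimorphism $e\colon k\to X$ followed by a monomorphism $m\colon X\to k$. This settles the case of an interval.

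On a circle, (N2) shows that the remaining rung acts as $H_k$. Therefore $P_\fC=R(m)\circ H_X\circ R(e)$. As $R$ is exact, Lemma \ref{lem:higman} gives $\im P_\fC\cong Z(X)$.
\end{proof}

The dual of a rung is again a rung. So for right modules $M,N$ the boundary fields are $N\otimes_AM^*\cong(M\otimes_AN^*)^*=\underline{\Hom}(M,N)$. Together with \eqref{eq:ZX}, this is the field content proposed in \cite{FS2}.

\subsection{Correlators}

Consider the cylinder with one straight $A$-line, together with a second $A$-line which starts on the outgoing circle and ends on the first line. It may end on the left or on the right side. Let $d\colon R(A)\to R(A\otimes A)$ be the difference of the two correlators. By (N2), $d$ annihilates exactly the central morphisms. Hence
\begin{equation}\label{eq:kerd}
\ker d=Z(A)=\im P_A .
\end{equation}
Let $\epsilon_A^\circ\colon R(A)\to\one$ be the correlator of a disc with incoming boundary whose $A$-line ends in a univalent plain vertex.

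\begin{lemma}\label{lem:counit}
There is a unique morphism $\epsilon_A\colon Z(A)\to\one$ with $\epsilon_A\circ\pi_A=\epsilon_A^\circ$.
\end{lemma}

\begin{proof}
Let $d'\colon R(A\otimes A)\to R(A)$ be given by the two nets defining $d$, turned upside down. By (N2), the identification $\Hom_\C(A,Y)\cong\Hom_\C(Y^*,A)$ turns precomposition with $P_A$ and $d'$ into postcomposition with $P_A$ and $d$. If $Y\in\Z$ is injective, then $Y^*$ is projective, and \eqref{eq:kerd} shows that
\[
\Hom_\Z(R(A),Y)\xrightarrow{\ -\circ P_A\ }\Hom_\Z(R(A),Y)\xrightarrow{\ -\circ d'\ }\Hom_\Z(R(A\otimes A),Y)
\]
is exact. Hence $\ker P_A=\im d'$. By (M1), both terms of $\epsilon_A^\circ\circ d'$ are the correlator of a disc with a single arc. So $\epsilon_A^\circ$ vanishes on $\ker P_A=\ker\pi_A$.
\end{proof}

The \emph{faces} of a dressing $\Gamma$ are the components of $\fS\setminus\Gamma$. A face is \emph{inner} if it is an open disc disjoint from the gluing boundary, and \emph{outer} if it is a half-disc meeting the gluing boundary in one sector. We call $\Gamma$ a \emph{skeleton} if every face is inner or outer, and a \emph{spine} if every face is outer. Every dressing becomes a skeleton after adding auxiliary edges.

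Let $\Gamma$ be a skeleton. Remove a small disc from each inner face and regard the new circle, the \emph{puncture}, as outgoing. Join it to the boundary of the face by one auxiliary edge, its \emph{leg}. Let $c(\Gamma)$ be the correlator of the resulting net. It carries the label $R(A)$ at each puncture in the phase $A$.

At each puncture we have $d\circ c(\Gamma)=0$. Indeed, by (M2) the end of the second line can be slid along one side of the leg, once around the boundary of the face, and back along the other side of the leg. By \eqref{eq:kerd} and Lemma \ref{lem:lex}, $c(\Gamma)$ comes from a unique vector with the labels $Z(A)$ at all punctures. We \emph{close} the punctures by sewing in discs with the vectors $\epsilon_A$, and obtain
\[
[\Gamma]\in\Bl(\fS)(\EE_\fc,\EE_{\fc'}).
\]
Two choices of puncture and leg differ by (M2) and by an isotopy of the face. Isotopies act trivially on blocks, so $[\Gamma]$ does not depend on these choices.

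\begin{proposition}\label{prop:indep}
The vector $[\Gamma]$ does not depend on the skeleton $\Gamma$.
\end{proposition}

\begin{proof}
By (M1), $[\Gamma]$ does not change if we subdivide an edge or add an auxiliary edge ending in a new univalent vertex.

Next suppose that $\Gamma$ arises from a skeleton $\Gamma_0$ by adding an auxiliary edge $e$ which divides a face in two. At least one of the two new faces is inner; call it $f$, and let $A$ be its phase. Attach the leg of $f$ to $e$, and attach all other legs at vertices of $\Gamma_0$. The boundary of $f$ consists of $e$ and a path along $\Gamma_0$. Slide one end of $e$ along this path until it meets the other end. By (M1) we may then draw $e$ as a small loop around the puncture, connected to $\Gamma_0$ by one auxiliary edge. This loop is a rung. Thus
\[
c(\Gamma)=P_A\circ c',
\]
where $c'$ is the correlator of the punctured net of $\Gamma_0$ with one additional puncture and leg. Closing the puncture of $f$ gives
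\[
\epsilon_A\circ\pi_A\circ c'=\epsilon_A^\circ\circ c'=c(\Gamma_0),
\]
where the last step uses sewing in the Cardy theory and (M1). Closing the other punctures gives $[\Gamma]=[\Gamma_0]$.

Finally, take any two skeleta. After an isotopy they agree near the gluing boundary and their union is a finite graph, so both are contained in a third skeleton. It therefore suffices to compare skeleta $\Gamma_0\subset\Gamma$. In each face of $\Gamma_0$, all edges of $\Gamma$ are connected to $\Gamma_0$, since otherwise some face of $\Gamma$ would not be simply connected. Hence, after subdividing, we can add them one at a time so that each new edge meets the previous graph. Every step is one of the operations above.
\end{proof}

Call a skeleton \emph{collared} if it agrees with the rung dressing on disjoint collars of the incoming and the outgoing boundary. Such skeleta exist, and we place their punctures and legs outside the collars. Then $c(\Gamma)$ factors through $P_\fC$ at the incoming boundary and through $P_{\fC'}$ at the outgoing boundary. By Lemma \ref{lem:lex} it comes from a unique vector $\tilde c(\Gamma)$ with the labels $\FF_\fC$, $\FF_{\fC'}$ and $Z(A)$.

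\begin{definition}[$\Cor^{\ex}$ on morphisms]
The correlator $\Cor^{\ex}_\fS$ is obtained by closing the punctures of $\tilde c(\Gamma)$. By Proposition \ref{prop:indep} and Lemma \ref{lem:lex}, it is the unique vector such that, for every skeleton $\Gamma$,
\begin{equation}\label{eq:def}
\iota_{\fC'}\circ\Cor^{\ex}_\fS\circ\pi_\fC=[\Gamma].
\end{equation}
\end{definition}

In particular we have the \emph{spine formula}
\begin{equation}\label{eq:spine}
\iota_{\fC'}\circ\Cor^{\ex}_\fS\circ\pi_\fC=\langle\Gamma\rangle\qquad\text{for every spine $\Gamma$ of $\fS$.}
\end{equation}

\subsection{Covariance, non-degeneracy and monoidality}

An isomorphism of world sheets carries skeleta, punctures and legs to skeleta, punctures and legs. So (C1) follows from \eqref{eq:def} and from covariance of the Cardy theory.

The rung dressing is a spine of $\fC\times I$. Hence $\iota_\fC\circ\Cor^{\ex}_{\fC\times I}\circ\pi_\fC=P_\fC=\iota_\fC\circ\pi_\fC$, which gives (C3). The same argument applies to permutation cylinders. Skeleta can be chosen componentwise and $\boxtimes$ is exact, so the rest of (C4) is inherited from the Cardy theory.

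\subsection{Factorisation}

Let $\Gamma_1,\Gamma_2$ be collared skeleta of $\fS_1\colon\fC_1\to\fC$ and $\fS_2\colon\fC\to\fC_2$. Cutting off the collars at $\fC$ gives
\[
c(\Gamma_1)=P_\fC\circ c_1,\qquad c(\Gamma_2)=c_2\circ P_\fC .
\]
Apply $\iota$ or $\pi$ to $\tilde c(\Gamma_1)$ and $\tilde c(\Gamma_2)$ at all punctures and at $\fC_1$ and $\fC_2$, but not at $\fC$. By Lemma \ref{lem:lex} the results are $\pi_\fC\circ c_1$ and $c_2\circ\iota_\fC$. Sewing them gives
\[
c_2\circ\iota_\fC\circ\pi_\fC\circ c_1=c_2\circ P_\fC\circ c_1=c(\Gamma).
\]
Here $\Gamma$ is the union of $\Gamma_1$ and $\Gamma_2$, with the two adjacent collars replaced by a single one. It is a collared skeleton of $\fS_2\circ\fS_1$ whose inner faces are exactly those of $\Gamma_1$ and $\Gamma_2$. By Lemma \ref{lem:lex} again, $\tilde c(\Gamma_2)\circ\tilde c(\Gamma_1)=\tilde c(\Gamma)$, and closing the punctures gives (C2).

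We have now proved our first main result.

\begin{theorem}\label{thm:main}
For every modular tensor category $\C$, formula \eqref{eq:def} defines a full CFT $\Cor^{\ex}$ with defect data $\DD^{\ex}$. Its field content is given by Proposition \ref{prop:fields}.
\end{theorem}

\begin{remark}
If $\mu\circ\Delta=\id_A$, then $P_A$ is the identity on $Z(A)$, so that $\epsilon_A=\epsilon_A^\circ\circ\iota_A$. When this holds for all phases involved, we get $[\Gamma]=\langle\Gamma\rangle$, which is the prescription of \cite{FRS}. For $A=\one$ we recover the Cardy theory.
\end{remark}

The classification requires a few correlators in genus zero.

\begin{proposition}\label{prop:low}
In $\Cor^{\ex}$ the following hold.
\begin{enumerate}
\item The bulk algebra of the phase $A$ is the full centre $Z(A)$ with counit $\epsilon_A$. The pair of pants gives its canonical action on $Z(X)$. Replacing $\varepsilon$ by $t\varepsilon$ replaces $\epsilon_A$ by $t^2\epsilon_A$.
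\item For a circle $\fC$, every morphism $\one\to\FF_\fC$ is the correlator of the cone over $\fC$ with a suitable point label.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a disc with two incoming holes and an $X$-line from the second hole to the outer circle. A spine is obtained by adding an auxiliary edge from the first hole to this line, and a rung around each hole. Let $N$ be this net without the rungs. Cancelling $\pi$ in \eqref{eq:spine} gives $\iota\circ\Cor^{\ex}=\langle N\rangle\circ(\iota\otimes\iota)$. By (N2) this is the canonical action, and for $X=A$ it is the product of $Z(A)$. By \eqref{eq:spine} the counit is $\epsilon_A$. Rescaling $\varepsilon$ by $t$ rescales $\epsilon_A^\circ$ by $t$ and $\pi_A$ by $t^{-1}$.

(2) Such a morphism gives an element of $\Hom_\Z(\one,R(k))=\Hom_\C(\one,k)$ which factors through $\im P_\fC$. An extra auxiliary edge can be slid along a rung from one end of a sector to the other, so this element is balanced. It is therefore a point label, and \eqref{eq:spine} applies to the star-shaped spine of the cone.
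\end{proof}

\section{Classification of full 2d CFTs}\label{sec:class}

In this section $\Cor$ is an arbitrary full CFT, with fields $\FF_\fC$. We treat in turn the closed sector, a single phase with line defects, and the general case.

\subsection{The closed sector}

The first step of the following proof extends the passage from modular invariance to maximality in \cite{KR} to the non-semisimple case. The second and third steps are algebraic. They overlap with \cite{OU,SY} and are included for completeness.

\begin{proposition}\label{prop:closed}
Let $B$ be the bulk algebra of a phase of $\Cor$. If $B$ is simple, then $B\cong(Z(A),\epsilon_A)$ as Frobenius algebras for some simple symmetric Frobenius algebra $A\in\C$.
\end{proposition}

\begin{proof}
\emph{Step 1: every local $B$-module is a direct sum of copies of $B$.} Recall that a module is local if its action is invariant under the double braiding. Identify $B^*$ with $B$. By (B2), the correlator of the one-holed torus is $\tau=j_B\circ\Delta$, and $\mathcal S\circ\tau=c\,\tau$ with $c\in\kk^\times$. Hence, for $V\in\Z$,
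\[
\omega\circ(\tau\otimes j_{V^*})=c\,\kappa\circ(\tau\otimes j_{V^*}).
\]
Regard both sides as morphisms $B\otimes V\to V$. The left side is $(\epsilon\otimes\id_V)\circ\Pi_V$, where $\epsilon$ is the counit of $B$ and
\[
\Pi_V=(\mu\otimes\id_V)\circ(\id_B\otimes\mathrm{mon}_{B,V})\circ(\Delta\otimes\id_V).
\]
Here $\mathrm{mon}$ is the double braiding appearing in $\omega$. Thus $\Pi_V$ multiplies by a $B$-loop which encircles $V$. By the cutting property for $B\otimes V^*$ and commutativity of $B$, the right side has the form $\sum_{\alpha=1}^rb_\alpha\circ\mu\circ(\id_B\otimes a_\alpha)$, with $a_\alpha\colon V\to B$ and $b_\alpha\colon B\to V$. A morphism of left modules into $B\otimes V$ is determined by its composite with $\epsilon\otimes\id_V$. Therefore
\[
\Pi_V=\sum_\alpha(\id_B\otimes b_\alpha)\circ\Delta\circ\mu\circ(\id_B\otimes a_\alpha),
\]
which factors through the module $B^{\oplus r}$. Since $B$ is a simple module over itself, $\im\Pi_V$ is a direct sum of copies of $B$.

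Let $M$ be a local module. Using its coaction and an injective hull, embed it into $B\otimes V$ with $V$ injective, and hence projective. It suffices to show that $M\subset\im\Pi_V$. Choose an epimorphism $T\to M$ in $\Z$ with $T$ projective, and let $f\colon T\otimes V^*\to B$ be the transpose of $T\to B\otimes V$. Give $T\otimes V^*$ the half-braiding which uses the braiding on one factor and the inverse braiding on the other. This makes it a projective object of $\Z(\Z)\simeq\Z\boxtimes\overline\Z$.

Since $B$ is commutative, centrality of $f$ amounts to invariance of $B\otimes T\to M$ under the double braiding. So $f$ is central. The simple algebra $B$ is exact by \cite{CST}, and Lemma \ref{lem:higman}, applied in $\Z$, gives $f=H_B(h)$ for some $h$. By naturality of the braiding and commutativity, the loop in $H_B(h)$ can be pulled off the strand $T$, and then it encircles $V^*$ only. Of the two possible half-braidings we take the one which reproduces the crossings in $\Pi_V$. Then the transpose of $H_B(h)$ factors through $\Pi_V$, as required.

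\emph{Step 2: $B$ is a full centre.} Let $A$ be the quotient of the algebra in $\C$ underlying $B$ by a maximal two-sided ideal. It is simple, hence exact. The quotient map is central, because it is an epimorphism and $B$ is commutative. We obtain an algebra morphism $B\to Z(A)$, which is injective since $B$ is simple. As $Z(A)$ is commutative, it is a local $B$-module, so $Z(A)\cong B^{\oplus n}$. By Proposition \ref{prop:known}(2) we have $n=1$, and hence $B\cong Z(A)$ as algebras.

\emph{Step 3: $A$ is symmetric Frobenius.} The $B$-module $N=Z(A^*)$ is non-zero by Proposition \ref{prop:known}(2). Let $f\colon N\to A^*$ be the universal central morphism. Composing the centrality condition with $\eta^*$ gives
\[
\mathrm{ev}_A\circ(f\otimes\id_A)=\widetilde{\mathrm{ev}}_A\circ(\id_A\otimes f)\circ\gamma_{N,A}.
\]
The left side is the transpose of $f$. By naturality of $\gamma_{N,-}$, the right side is the transpose of $f\circ\theta_N^{-1}$, where $\theta$ is the twist of $\Z$. Thus $\theta_N=\id$. Since also $\theta_B=\id$, the module $N$ is local. By Step 1 we get $\Hom_{A|A}(A,A^*)\cong\Hom_\Z(\one,N)\neq0$. A non-zero bimodule morphism $A\to A^*$ is injective because $A$ is simple, and so it is an isomorphism by comparing lengths.

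Finally, $\Hom_\Z(B,\one)\cong\Hom_\Z(\one,B)$ is one-dimensional. By Proposition \ref{prop:low}(1) we can rescale $\varepsilon$ so that $\epsilon_A=\epsilon$.
\end{proof}

\subsection{One phase with line defects}

Suppose that $\Cor$ has a single phase, with simple bulk algebra $B$, and no boundary conditions. For a word $E$ of oriented lines, write $\FF_E$ for the field object of the circle marked by $E$. For a circle $\fC$ marked by $D_1,\dots,D_n$, let $\fm_\fC$ be the disc with outgoing boundary $\fC$ and $n$ incoming holes, with the line $D_i$ ending on the $i$-th hole. By (B1) its correlator is a morphism
\[
m_\fC\colon\FF_{D_1}\otimes\dots\otimes\FF_{D_n}\longrightarrow\FF_\fC .
\]

\begin{lemma}\label{lem:torus}
For $n\geq1$, the morphism $m_\fC$ is an epimorphism.
\end{lemma}

\begin{proof}
We first show that the image of $p_B\colon\int_WW\otimes W^*\to B\otimes B^*$ generates $B\otimes B^*$ as a left $B$-module. The functor $\otimes\colon\Z\boxtimes\Z\to\Z$ is exact, so it suffices to prove this for $\int_WW\boxtimes W^*\to B\boxtimes B^*$. Since $B$ is a simple module, the submodule generated by the image is $B\boxtimes V$ for some $V\subset B^*$. So the induced map to $B\boxtimes(B^*/V)$ vanishes. Write the linear category $\Z$ as the modules over a finite-dimensional algebra $\Lambda$. Then the end is the bimodule $\Lambda$, and the induced map is the map $\Lambda\to\Hom_\kk((B^*/V)^*,B)$ which sends $1$ to the inclusion. Hence $V=B^*$.

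Now let $D$ be an oriented line with reverse $D^*$, and let $q$ be the cokernel of $m_{DD^*}$. Consider the torus $\mathfrak T$ with one outgoing hole and one non-separating arc labelled by $D$. Cutting it along a curve which crosses the arc once gives $\fm_{DD^*}$. Hence $q\circ\Cor_{\mathfrak T}=0$.

Cutting $\mathfrak T$ along a curve disjoint from the arc gives a pair of pants in which the arc separates two unmarked holes. Let $\nu\colon B\otimes B\to\FF_{DD^*}$ be its correlator, and identify the second factor with $B^*$. By (B2) we obtain $q\circ\nu\circ p_B=0$. Inserting a bulk field on the side of the first hole makes $\FF_{DD^*}$ a $B$-module. The morphism $\nu$ is $B$-linear, and $\im m_{DD^*}$ is a submodule because the insertion can be absorbed into a hole of $\fm_{DD^*}$. By the first paragraph, $q\circ\nu=0$. In particular the correlator $u_D=\nu\circ(\eta\otimes\eta)$ of a disc with one chord $D$ factors through $\im m_{DD^*}$.

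Let $E$ be any word, and let $q'$ be the cokernel of the pair of pants $\FF_D\otimes\FF_E\to\FF_{DE}$. Cutting a hole around a point of the $D$-line in the identity cylinder gives a morphism $a\colon\FF_{DD^*}\otimes\FF_{DE}\to\FF_{DE}$ with $a\circ(u_D\otimes\id)=\id$. In the world sheet for $a\circ(m_{DD^*}\otimes\id)$, the outgoing $D$-line ends on a hole of its own. So this morphism factors through the pair of pants and is annihilated by $q'$. It follows that $q'=q'\circ a\circ(u_D\otimes\id)=0$. Induction on $n$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:onephase}
A full CFT with one phase, simple bulk algebra and no boundary conditions is isomorphic to a pullback of $\Cor^{\ex}$.
\end{proposition}

\begin{proof}
We define the labels and the isomorphisms of fields in stages. Call a world sheet \emph{matched} if its correlators in the two theories correspond under the isomorphisms defined so far. Sewing preserves this property. Circles with at most one marked point are identified with standard ones by mapping cylinders.

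Identify $B$ with $Z(A)$ by Proposition \ref{prop:closed}. Then all world sheets without defects are matched. For each line $D$, the pair of pants makes $\FF_D$ a $B$-module. By Proposition \ref{prop:known}(2), we can choose a bimodule $X_D$ and a module isomorphism $\FF_D\cong Z(X_D)$. This pair of pants is then matched, by Proposition \ref{prop:low}(1). Choose the isomorphism for $\FF_{D^*}$ so that the pairing of $\FF_D$ with $\FF_{D^*}$ is matched.

Sewing these pieces shows that a disc with unmarked boundary and two incoming holes joined by a $D$-arc is matched. Hence so is every world sheet without points, closed lines or outgoing boundary whose boundary circles have at most one marked point. Indeed, we can enclose each arc together with its two holes in such a disc, and what remains has no defects.

Let $\fC$ be a circle with at least two marked points. By Lemma \ref{lem:torus}, $m_\fC$ and $m_{-\fC}$ are epimorphisms in both theories. The pairing of $\FF_\fC$ and $\FF_{-\fC}$ is non-degenerate. So $\ker m_\fC$ is the radical of the pairing obtained by sewing $\fm_\fC$ to $\fm_{-\fC}$, and that world sheet is matched. There is therefore a unique isomorphism between the two objects $\FF_\fC$ for which $\fm_\fC$ is matched.

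Now take any world sheet without points, closed lines or outgoing boundary. It becomes matched after we sew on the world sheets $\fm_\fC$, so it is matched by Lemma \ref{lem:lex}. In particular all pairings are matched, and hence all copairings. This allows outgoing boundaries. A closed line is removed by cutting out a small disc with one chord. Finally, by Proposition \ref{prop:low}(2), we can choose the image of each point label so that a small disc around the point is matched.
\end{proof}

\subsection{The general case}

As in \cite{FjFRS2}, the idea is to cut holes into the world sheet until only a thin neighbourhood of a graph remains. If there is no boundary condition, we fill the holes with a fixed phase.

A \emph{border} $m$ of a phase $a$ is a sequence of parallel lines, possibly empty, which leads from $a$ to a phase $b$ and may be followed by a boundary condition of $b$. To \emph{excise} a region of phase $a$ along $m$ is to draw $m$ along its frontier, and then to delete the region if $m$ ends in a boundary condition, or to relabel it by $b$ otherwise.

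A \emph{notch} is a cylinder $\fC\times I$ from which a half-disc at the outgoing end of one sector has been excised. A \emph{reflected notch} uses the incoming end. We call $m$ \emph{faithful} if the notch on the unmarked circle has a monic correlator. For a boundary condition, this says that the bulk-boundary map is injective as a morphism in $\Z$. We call $m$ \emph{non-zero} if this correlator does not annihilate the unit of $B_a$.

\begin{lemma}\label{lem:notch}
If $B_a$ is simple, then every non-zero border of $a$ is faithful. Along a faithful border, every notch has a monic correlator and every reflected notch has an epic one.
\end{lemma}

\begin{proof}
A pair of pants followed by a notch factors through a notch on one of its inputs, because the half-disc can be stretched towards that input. So the kernel of the notch is an ideal of $B_a$, which proves the first claim.

For the second, take $\fC\times I$ with an additional outgoing unmarked hole in the given sector, and let $v$ be its correlator. Sew a notch onto this hole, and let $v'$ be the resulting correlator. The new world sheet can be cut along a copy of $\fC$ which passes through the excised region below the hole. Thus $v'$ factors through the notch on $\fC$. If $x\colon Y\to\FF_\fC$ is annihilated by that notch, then $v'\circ x=0$. Faithfulness and Lemma \ref{lem:lex} give $v\circ x=0$, and capping the hole gives $x=0$.

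Cutting above the hole shows that $v'$ also factors through the reflected notch. The same argument then applies to morphisms out of $\FF_\fC$.
\end{proof}

\begin{proposition}\label{prop:compare}
Suppose that every phase $a$ of $\Cor$ has a faithful border $m_a$, and that one of the following holds:
\begin{enumerate}
\item every $m_a$ ends in a boundary condition;
\item there are no boundary conditions, and all $m_a$ lead to one phase $a_0$ with simple bulk algebra.
\end{enumerate}
Then $\Cor$ is isomorphic to a pullback of $\Cor^{\ex}$. In case (1), the phase $a$ is sent to the algebra of boundary fields of $m_a$.
\end{proposition}

\begin{proof}
Dressings, skeleta and spines make sense, as unlabelled graphs, for any defect data. For such a graph $\Gamma\subset\fS$, let $\fS(\Gamma)$ be obtained by excising the complement of a regular neighbourhood of $\Gamma$ along the borders $m_a$. Let $\fw_\fC$ be the cylinder with a notch in every sector of $\fc$, and let $\fw_\fC^\dagger$ be its reflection. If $\Gamma$ is a spine, then
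\begin{equation}\label{eq:thick}
\fS(\Gamma)\cong\fw_{\fC'}\circ\fS\circ\fw_\fC^\dagger .
\end{equation}

\emph{Step 1.} We label the edges and vertices of all such graphs by objects and morphisms of $\C$. We also construct monomorphisms $\iota'_\fC\colon\FF_\fC\to\EE_\fc$ and epimorphisms $\pi'_\fC\colon\EE_\fc\to\FF_\fC$ such that
\begin{equation}\label{eq:spine2}
\iota'_{\fC'}\circ\Cor_\fS\circ\pi'_\fC=\langle\Gamma\rangle\qquad\text{for every spine $\Gamma$.}
\end{equation}

In case (1), $\fS(\Gamma)$ is sewn from one disc per vertex, along intervals transverse to the edges. Label each oriented edge by the field object of its interval, and identify the field object of the reversed interval with its dual by the pairing. Label each vertex by the correlator of its disc. By (N2) and by sewing in both theories, $\Cor_{\fS(\Gamma)}$ is the Cardy correlator of the net $\Gamma$ on its own neighbourhood. For a spine, this is $\langle w_{\fc'}\rangle\circ\langle\Gamma\rangle\circ\langle w_\fc^\dagger\rangle$. By (N3) we can define $\iota'$ and $\pi'$ by
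\[
\Cor_{\fw_\fC}=\langle w_\fc\rangle\circ\iota'_\fC,\qquad\Cor_{\fw^\dagger_\fC}=\pi'_\fC\circ\langle w^\dagger_\fc\rangle .
\]
Then \eqref{eq:spine2} follows from \eqref{eq:thick} by cancelling $\langle w_{\fc'}\rangle$ and $\langle w_\fc^\dagger\rangle$.

In case (2), $\fS(\Gamma)$ is a world sheet of the phase $a_0$ with defect graph $\Gamma$, if we regard each thickened edge as one line and each thickened vertex as one point. These composite labels define a full CFT with one phase. By Proposition \ref{prop:onephase} it is a pullback of $\Cor^{\ex}$. This provides the labels in $\C$, and \eqref{eq:spine} gives $\iota\circ\Cor_{\fS(\Gamma)}\circ\pi=\langle\Gamma\rangle$ for a spine. Put $\iota'_\fC=\iota\circ\Cor_{\fw_\fC}$ and $\pi'_\fC=\Cor_{\fw_\fC^\dagger}\circ\pi$. Then \eqref{eq:spine2} follows from \eqref{eq:thick}.

In both cases, $\iota'$ is a monomorphism and $\pi'$ is an epimorphism by Lemma \ref{lem:notch}.

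\emph{Step 2.} Consider trees in a disc, allowing auxiliary edges to end anywhere on its boundary. In both cases, the evaluation of such a tree in $\C$ is determined by the correlator of its thickening. So two trees with isomorphic thickenings have the same evaluation.

Let $A_a$ be the label of an auxiliary edge in the phase $a$. All auxiliary trees with the same end points have isomorphic thickenings. Hence the trivalent and univalent vertices make $A_a$ an associative unital algebra with a form $\varepsilon$. The pairing $\varepsilon\circ\mu$ is the bivalent vertex. It is non-degenerate because two such vertices in a row thicken to a strip, and symmetric because its thickening is invariant under rotation.

In the same way, trees which contain one line or boundary segment show that its label is a bimodule or module. Trees which contain one point defect show that its label is balanced. Expanding an arbitrary vertex into a tree shows that its label is the one prescribed in Section \ref{sec:dress}.

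\emph{Step 3.} Applied to the rung dressing, \eqref{eq:spine2} gives $\iota'_\fC\circ\pi'_\fC=P_\fC$. So we may identify $\FF_\fC$ with $\im P_\fC$, and $\iota',\pi'$ with $\iota,\pi$. Applied to a disc with outgoing boundary, \eqref{eq:spine2} shows that the unit of $R(A_a)$ factors through $\im P_{A_a}$. By (N2) we have $P_{A_a}=H_{A_a}$, so $A_a$ is exact by Lemma \ref{lem:higman}. We have thus obtained a map to $\DD^{\ex}$.

Applied to a disc with incoming boundary, \eqref{eq:spine2} shows that the counit of $B_a$ is $\epsilon_{A_a}$. Finally, let $\Gamma$ be a skeleton of an arbitrary $\fS$. Together with its legs it is a spine of the punctured world sheet, whose correlator therefore maps to $c(\Gamma)$. Capping the punctures gives $\iota\circ\Cor_\fS\circ\pi=[\Gamma]$. Comparison with \eqref{eq:def} completes the proof.
\end{proof}

In particular, the exactness hypothesis in Theorem \ref{thm:main} is necessary in the following sense.

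\begin{corollary}
In any full CFT, the algebra of boundary fields of a faithful boundary condition is exact.
\end{corollary}

We can now prove our second main result.

\begin{theorem}\label{thm:class}
Let $\Cor$ be a full CFT with arbitrary defect data $\DD$. If the bulk algebra of every phase is simple, then $\Cor$ is isomorphic to the pullback of $\Cor^{\ex}$ along a map $\DD\to\DD^{\ex}$.
\end{theorem}

\begin{proof}
Suppose that a line or boundary condition is zero as a border. Then the correlator of a small disc or half-disc containing a piece of it vanishes. So all correlators involving this label vanish, and by (C3) so do all fields involving it. We send such labels, and all points adjacent to them, to zero, and we disregard them from now on.

We may then treat separately each class of phases connected by the remaining lines. Let $D$ be a non-zero line from $a$ to $b$, and let $m$ be a non-zero border of $b$. The composite border is non-zero. Indeed, the relevant correlator is a notch along $m$ applied to the correlator of the disc with chord $D$, and this notch is monic by Lemma \ref{lem:notch}.

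If some phase in the class has a non-zero boundary condition, it follows that every phase has a non-zero border ending in that boundary condition. Otherwise, every phase has a non-zero border leading to a fixed phase $a_0$. These borders are faithful by Lemma \ref{lem:notch}, so Proposition \ref{prop:compare} applies.
\end{proof}

Propositions \ref{prop:known}, \ref{prop:low} and \ref{prop:closed} combine to give the following.

\begin{corollary}\label{cor:closed}
The assignment $\C_A\mapsto Z(A)$ is a bijection from equivalence classes of indecomposable exact $\C$-module categories admitting a pivotal structure to closed CFTs with simple bulk algebra, taken up to isomorphism and rescaling of the counit.
\end{corollary}

\section{Example: A non-separable CFT and its degeneration}\label{sec:example}

Let $\mathsf H$ be the $24$-dimensional Hopf algebra generated by a grouplike element $K$ and elements $x,y$, with
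\begin{gather*}
K^6=1,\qquad x^2=y^2=xy+yx=0,\qquad Kx=-xK,\qquad Ky=-yK,\\
\Delta(x)=x\otimes1+K\otimes x,\qquad\Delta(y)=y\otimes1+K\otimes y .
\end{gather*}
The element $\sum_jK^jxy$ is a two-sided integral. Let $\varepsilon\colon\mathsf H\to\kk$ be the coefficient of $K^4xy$ in the basis $K^jx^ay^b$. Then
\[
(\id\otimes\varepsilon)\Delta(h)=\varepsilon(h)1,\qquad(\varepsilon\otimes\id)\Delta(h)=\varepsilon(h)K^{-2}.
\]
Both $K$ and $K^{-1}$ implement the square of the antipode, and the square of one of them is the distinguished grouplike element. So the category of $\mathsf H$-modules is spherical in the sense used in \cite{Sh3}, and its Drinfeld centre is modular by \cite[Thm.\,5.11]{Sh3}. We take $\C$ to be this centre, realised as Yetter--Drinfeld modules.

\subsection{The algebra}

Let $A$ be $\mathsf H$ with the adjoint action and the regular coaction. This is a commutative algebra in $\C$. Its ideals are Hopf submodules of $\mathsf H$, so it is simple. The twist of $A$ is a comodule endomorphism. It preserves the counit of $\mathsf H$, as it preserves every $\mathsf H$-linear map to $\kk$. Hence it is the identity.

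The form $\varepsilon$ is colinear. It is also invariant, since $K$ acts trivially on $K^4xy$ and
\[
x\triangleright K^jy=-\,y\triangleright K^jx=\big((-1)^j-1\big)K^jxy .
\]
It is non-degenerate because $A$ is simple, and symmetric because $A$ is commutative with trivial twist. Thus $(A,\varepsilon)$ is a phase of $\Cor^{\ex}$.

\begin{proposition}\label{prop:new}
The simple algebra $Z(A)$ is not the full centre of any special symmetric Frobenius algebra in $\C$.
\end{proposition}

\begin{proof}
Such an algebra $A'$ would be separable, hence exact, and so a product of simple algebras. The full centre preserves products, so $A'$ would be simple, and Morita equivalent to $A$ by Proposition \ref{prop:known}(3). The forgetful functor to vector spaces is exact and monoidal. So $\mathsf H$ would be Morita equivalent to a separable $\kk$-algebra. But $\mathsf H$ is not semisimple.
\end{proof}

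\subsection{A unique vacuum does not imply simplicity}

A closed CFT has a \emph{unique vacuum} if $\Hom_\Z(\one,B)\cong\kk$. For a semisimple category this implies that $B$ is simple: the counit is non-zero on every non-zero ideal, so the ideal contains a copy of $\one$, and hence the unit. The implication fails without semisimplicity.

\begin{proposition}\label{prop:counter}
For the category $\C$ above there is a closed CFT with a unique vacuum whose bulk algebra is not simple. It is not a pullback of $\Cor^{\ex}$.
\end{proposition}

\begin{proof}
The exponent of $K$ defines a $\mathbb Z/6$-grading of $A$ as an algebra in $\C$, and $\varepsilon$ is supported in degree $4$. Hence $P_A$ is homogeneous of degree $4$, and $B=Z(A)=\bigoplus_jB_j$ is a graded algebra. By Lemma \ref{lem:counit}, its counit $\epsilon_A$ is supported in degree $4+4=2$. In particular $B_2\neq0$.

Put $w(0)=0$, $w(2)=2$, and $w(j)=1$ for all other $j\in\mathbb Z/6$. Then
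\[
w(i+j)\leq w(i)+w(j),\qquad w(i)+w(2-i)=2 .
\]
For $t\in\kk$, define a new product on $B$ by
\[
\mu_t|_{B_i\otimes B_j}=t^{\,w(i)+w(j)-w(i+j)}\,\mu ,
\]
keeping the unit and the counit. The product $\mu_t$ is polynomial in $t$, and the pairing $\epsilon_A\circ\mu_t$ does not depend on $t$. For every bordism between closed $1$-manifolds, fix a decomposition into pairs of pants, discs and bent cylinders. Sewing these structure morphisms accordingly gives vectors $\Cor^t_\Sigma$ which are polynomial in $t$.

For $t\neq0$, multiplication by $t^{w(j)}$ on $B_j$ is an isomorphism of Frobenius algebras $(B,\mu_t,\epsilon_A)\to(B,\mu,t^{-2}\epsilon_A)$. By Proposition \ref{prop:low}(1), the target is the bulk algebra of the phase $(A,t^{-1}\varepsilon)$. So $\Cor^t$ satisfies (C1)--(C4) for all $t\neq0$. These are polynomial identities in $t$, and therefore they also hold for $t=0$.

The closed CFT $\Cor^0$ has the same bulk object $B$, so its vacuum is unique. However, $\bigoplus_{j\neq0}B_j$ is a non-zero proper ideal for $\mu_0$. The bulk algebra of a phase of $\Cor^{\ex}$ is a product of simple algebras, and so it is simple whenever the vacuum is unique. Hence $\Cor^0$ is not a pullback of $\Cor^{\ex}$.
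\end{proof}

\end{document}
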